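\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pt}{\partial}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\VX}{\hat V_X}

\begin{document}

\begin{center}
{\Large\sc Stability of Holographic Solids and Fluids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}
\centerline{\bf Abstract}
\begin{quote}\small
Holographic massive gravities with a potential $V(X,Z)$ are usually declared healthy when their phonons, taken on a fixed metric, have no ghosts and no gradient instabilities. We ask whether their black branes are then stable once the metric and the Maxwell field fluctuate too. We derive a master action for the longitudinal modes, valid for any $V$, and an exact energy balance for all modes. With these we prove that the usual conditions exclude growing modes at every momentum, charge and nonzero temperature, provided that the phonons are not superluminal. The same holds for any positive sum of monomials, superluminal or not. For neutral branes it is enough that the phonon speeds obey $c_T(c_T-c_L)\le2$. Some such restriction is needed: the constant $2$ cannot be raised to $17/8$, and the original dRGT model has spatially modulated instabilities inside its ``wall of stability''.
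\end{quote}

\tableofcontents

\section{Introduction and Motivation}

Two scalar fields with the profile $\phi^i=x^i$ give the graviton a mass while keeping a black brane homogeneous. This has made them a standard tool for describing broken translations in holography~\cite{Vegh,AW,BP}. Alberte, Baggioli, Khmelnitsky and Pujol\`as~\cite{ABKP} organized these theories in terms of one function $V(X,Z)$ and separated them into solids and fluids. Their models have since been used for phonons~\cite{phonons}, viscoelasticity and nonlinear elasticity (see~\cite{review,glimpse} for reviews).

All of these applications presuppose that the black brane is stable. The consistency analysis of~\cite{ABKP}, like the earlier one of~\cite{AK}, includes the metric perturbations only at zero momentum. At finite momentum it treats the scalars on a frozen geometry and arrives at
\be\label{dec}
\frac{d\hat V}{dr^2}>0\;,\qquad c_T^2\ge0\;,\qquad c_L^2\ge0\;.
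\ee
Here $\hat V(r)$ is the background value of the potential, $r$ is the holographic coordinate, and $c_{T,L}(r)$ are the local speeds of the transverse and longitudinal bulk phonons. These conditions control short wavelengths. They do not address wavelengths of the order of the horizon scale, where the phonons mix strongly with gravity.

Later work has covered parts of this regime. Davison~\cite{Davison} checked the transverse near-horizon masses in the de Rham--Gabadadze--Tolley (dRGT) model of~\cite{Vegh}, and pointed out that the longitudinal check remained to be done. Decoupled master equations are known for the neutral model with $V\propto X$~\cite{DG}. The hydrodynamic modes are understood~\cite{AJ,hydro}, and quasinormal spectra have been computed numerically for selected potentials and parameters~\cite{phonons,CGW,long,zoo}. A proof at all momenta exists for the Einstein--Maxwell theory without scalars~\cite{KI}, but we know of none for the family $V(X,Z)$. Our results are the following.

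\begin{enumerate}
\item Let \eqref{dec} hold outside a black brane of temperature $T>0$. Suppose also that one of these conditions is met:
\begin{itemize}
\item[(I)] there is a radius $r_0$ such that $|c_L^2-c_T^2|\le1$ between the boundary and $r_0$, while $c_L\ge c_T$ between $r_0$ and the horizon (either region may be empty);
\item[(II)] the brane is neutral and $c_T(c_T-c_L)\le2$ everywhere.
\end{itemize}
Then {\em every quasinormal mode with real $k\ne0$ and $\omega\ne0$ has ${\rm Im}\,\omega<0$}. The backreaction is treated exactly, and in (I) the charge is arbitrary. Condition (I) holds automatically if $c_T,c_L\le1$, and also if $V$ is a positive sum of monomials.

\item Conditions \eqref{dec} alone do {\em not} imply stability. If an extremal neutral brane has $c_T(c_T-c_L)\ge17/8$ at its horizon, the nearby low temperature branes have growing modes. This happens in the dRGT model, in the region found to be ghost-free in~\cite{AK}.

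\item For any $V$, the longitudinal modes obey the master action \eqref{master}. It is built from squares and from the elastic energy of the bulk medium.
\end{enumerate}

Several of our tools are borrowed. The use of a decreasing energy to decide stability follows Hollands and Wald~\cite{HW}, and a Bondi gauge version in vacuum appears in~\cite{CHMS}. The form of our energy was suggested by the monotonicity of the Hawking mass~\cite{Geroch}. Holzegel~\cite{Holzegel} exploited gauge freedom to make null fluxes positive on Schwarzschild, and our section~\ref{sec:pos} is similar in spirit. Working on ingoing slices to fix the sign of ${\rm Im}\,\omega$ goes back to Horowitz and Hubeny~\cite{HH}. Our master fields generalize those of Zerilli and Moncrief~\cite{ZM}, and the near-horizon test of section~\ref{sec:inst} is the one used for striped phases in~\cite{stripes}.

We derive the perturbation equations and the master action in section~\ref{sec:setup}. Section~\ref{sec:stab} proves stability, section~\ref{sec:inst} exhibits the instabilities, and section~\ref{sec:concl} concludes. The appendices contain the linearized field equations, a Hardy inequality, and the construction of growing modes.

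\section{Perturbations of the black brane}\label{sec:setup}

\subsection{Background and phonon speeds}

In units $8\pi G=L=1$ the action of~\cite{ABKP} is
\be
S=\int d^4x\sqrt{-g}\left[\frac12(R+6)-\frac14F_{\mu\nu}F^{\mu\nu}-V(X,Z)\right],
\ee
where $X=\frac12{\rm tr}\,\mathcal I$, $Z=\det\mathcal I$ and $\mathcal I^{ij}=\pt_\mu\phi^i\pt^\mu\phi^j$. The black brane has $\phi^i=x^i$, $A_t=q(r_h-r)$ and
\be\label{bg}
ds^2=\frac1{r^2}\left(-f\,dt^2+\frac{dr^2}{f}+dx^2+dy^2\right),\qquad rf'=3(f-1)+\hat V+\frac{q^2r^4}{2}\;.
\ee
The boundary is at $r=0$, the horizon is at $r=r_h$, and $4\pi T=-f'(r_h)$. A hat denotes evaluation at $X=r^2$, $Z=r^4$.

We take perturbations with momentum $k\neq0$ along $x$. The graviton, the phonon and the photon will carry the labels $A=0,1,2$, with
\be
w_0=\frac{k^2}2\;,\qquad w_1=\frac{d\hat V}{dr^2}\;,\qquad w_2=q^2r^2\;,\qquad a_A=\frac{w_A}{r^2}\;,\qquad \kappa_A=\frac{rw_A'}{2}\;.
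\ee
In particular $\kappa_0=0$ and $\kappa_2=w_2$. We also write $w=w_1+w_2$ and $\A=\sum a_A$; all sums run over $A$. The phonon speeds of~\cite{ABKP}, with the redshift factor $f$ removed, are
\be
c_T^2=\frac{\VX}{w_1}\;,\qquad c_L^2=\frac{\VX+\kappa_1}{w_1}\;.
\ee
Throughout we assume that $V$ is smooth near its background values and that \eqref{dec} holds on $0<r\le r_h$. Near the boundary we assume $\hat V\sim r^{2N}$ with $N>0$, in a form that can be differentiated twice, and $\VX=O(w_1)$.

Differentiating \eqref{bg} gives $(f'/r^2)'=2w/r^2$. The function
\be\label{Lambda}
\Lambda\equiv\frac{w_0}{r}-\frac{f'}{2r^2}\qquad\text{therefore obeys}\qquad \Lambda'=-\A\;,\quad \Lambda(r_h)=\frac{w_0}{r_h}+\frac{2\pi T}{r_h^2}\;,
\ee
and is positive outside the horizon.

\subsection{Equations of motion}

We use the ingoing time $v=t-\int dr/f$. Dots denote $\pt_v$, and primes denote $\pt_r$ at fixed $v$. In Bondi gauge~\cite{MW} the fields are $\phi^i=x^i+\pi_i$ and
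\be\label{bondi}
r^2ds^2=-(f+\delta f)dv^2-2(1+\beta)\,dv\,dr+(\delta_{ij}+h_{ij})(dx^i-U_idv)(dx^j-U_jdv)\;,
\ee
with $h_{ii}=0$. The gauge is reached by integrating along ingoing light rays, so it preserves regularity on the future horizon. The $rr$ Einstein equation gives $\beta'=0$, and $\beta=0$ because the boundary metric is fixed.

Reflection of $y$ splits the perturbations into two sectors, which we describe by
\begin{align}
&\text{transverse:}&& s_0=h_{xy}\;,&& s_1=\pt_x\pi_y\;,&& s_2=-\pt_xA_y/q\;,&& b=\pt_xU_y\;;\\
&\text{longitudinal:}&& s_0=h_{xx}\;,&& s_1=\pt_x\pi_x\;,&& s_2=\pt_x\tilde\pi\;,&& b=\pt_xU_x\;.
\end{align}
Here $\tilde\pi$ is the dual photon, defined up to orientation by $*F=q\,d(x+\tilde\pi)\wedge dy$. For $q=0$ the photon decouples and has positive energy by itself, and we omit $A=2$. Let us also introduce
\be
p=-\frac{b'}{2r^2}\;,\qquad \Pi_A=a_A\,(fs_A'-\dot s_A-b)\;,\qquad Y=p+\sum a_As_A\;,
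\ee
and the elastic energy
\be\label{U}
\U(s)=\frac12\left[\VX(s_1-s_0)^2+\kappa_1s_1^2+\kappa_2s_2^2\right].
\ee
{\em In the transverse sector the term with $\kappa_1$ is to be left out of $\U$.} With this convention both sectors obey (see appendix~\ref{app:eq})
\begin{align}
&\Pi_A'-a_A\dot s_A'=\frac{k^2}{r^2}\frac{\pt\U}{\pt s_A}\;,\label{e1}\\
&p'=-\sum a_As_A'\;.\label{e2}
\end{align}
The transverse sector has one further equation,
\be\label{eT}
\dot p+a_2\dot s_2+\Pi_0+\Pi_1=0\;.
\ee
The longitudinal sector has three, which involve $M=-\delta f/r^3-b/r^2$:
\begin{align}
&M'=p-\sum a_As_A\;,\label{e3}\\
&C\equiv\dot p+\sum\Pi_A+w_0(M-rY)=0\;,\label{e4}\\
&D\equiv\dot M-fp+\Lambda b+w_0rM=0\;.\label{e5}
\end{align}
Equations \eqref{e1}, \eqref{e2} and \eqref{e3} imply $C'=0$ and $D'=C$, as the Bianchi identity demands.

\subsection{Boundary conditions}\label{sec:bc}

A quasinormal mode is a solution proportional to $e^{-i\omega v+ikx}$ that is smooth at $r_h$ and has no sources at $r=0$. We use the standard quantization, in which the sources are:
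\begin{itemize}
\item for the metric, $s_0(0)$ and $b(0)$;
\item for the scalars, $s_1(0)$ if $N<5/2$ (explicit breaking) and $\Pi_1(0)$ if $N\ge5/2$ (spontaneous breaking, see~\cite{phonons});
\item for the photon, $s_2(0)$ in the transverse sector and $\Pi_2(0)$ in the longitudinal one.
\end{itemize}
When they vanish, $s_A$, $\Pi_A$, $p$ and $M$ all have finite limits at $r=0$. The solution with given limits is obtained by iterating the radial equations from the boundary. The iteration converges near $r=0$, since each round gains a positive power of $r$. The definitions of $p$ and $\Pi_A$ then give
\be\label{fall}
b,\ s_0=O(r^3)\;,\qquad s_1=O(r^{5-2N}+r^4)\quad\text{for }N<5/2\;.
\ee
Hence each $a_As_A$ is bounded, and so is $Y$.

\subsection{Master action}\label{sec:master}

In the longitudinal sector we define
\be
m=\frac M\Lambda\;,\qquad \zeta=\frac p\Lambda\;,\qquad \psi_A=s_A-m\;,\qquad \sigma=\frac1\Lambda\sum a_A\psi_A\;.
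\ee
Using $\Lambda'=-\A$, equations \eqref{e3}, \eqref{e2} and \eqref{e5} become
\be\label{recon}
m'=\zeta-\sigma\;,\qquad \zeta'=-\frac1\Lambda\sum a_A(\psi_A'-\sigma)\;,\qquad b=f\zeta-\dot m-w_0rm\;.
\ee
It follows that
\be\label{Gamma}
\Pi_A=\Gamma_A+w_0r\,a_Am\;,\qquad \Gamma_A\equiv a_A\big[f(\psi_A'-\sigma)-\dot\psi_A\big]\;.
\ee
We insert this in \eqref{e1} and \eqref{e4}, using $(ra_A)'=(2\kappa_A-w_A)/r^2$, and obtain
\begin{align}
\Gamma_A'-a_A(\dot\psi_A'-\dot\sigma)-\frac{k^2}{r^2}\frac{\pt\U(\psi)}{\pt\psi_A}&=a_A\big[\dot\zeta+w_0(m-rm')\big]\;,\label{m1}\\
\dot\zeta+w_0(m-rm')&=k^2r\sigma-\frac1\Lambda\sum\Gamma_A\;.\label{m2}
\end{align}
Substituting \eqref{m2} in \eqref{m1} leaves a closed system for the $\psi_A$. In the static coordinates $(t,r)$ one has $\Gamma_A=fa_A(\pt_r\psi_A-\sigma)$, and the left side of \eqref{m1} begins with $\pt_r\Gamma_A-a_A\pt_t^2\psi_A/f$. The system is then the Euler--Lagrange system of
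\begin{align}
S_L&=\frac12\int dt\left[\int_0^{r_h}\frac{dr}{f}\sum a_A(\pt_t\psi_A)^2-Q[\psi]\right],\label{master}\\
Q[\psi]&=\int_0^{r_h}dr\left[f\sum a_A(\pt_r\psi_A-\sigma)^2+k^2r\Lambda\,\sigma^2+\frac{2k^2}{r^2}\,\U(\psi)\right].\label{Q}
\end{align}
For $V=q=0$ this is the Zerilli action for $\psi_0/r$.

No source-free solution is lost in passing to the $\psi_A$. If they all vanish, \eqref{recon} shows that $s_0=m$ is linear in $r$. By \eqref{fall} it is then zero, and so are $\zeta$, $b$ and all the other fields.

\section{Energy and stability}\label{sec:stab}

We multiply \eqref{e1} by $\dot s_A$, sum over $A$, and use \eqref{e2} together with $b'=-2r^2p$. This gives the conservation law
\be
\pt_v\left[\frac f2\sum a_As_A'^2+r^2p^2+\frac{k^2}{r^2}\,\U(s)\right]=\Big[\sum\dot s_A\Pi_A-b\dot p\Big]'\;.
\ee
The equations have real coefficients, so for complex modes every product $u_1u_2$ can be read as ${\rm Re}(\bar u_1u_2)$. Let $\E_0$ be the integral over $0<r<r_h$ of the density on the left. It converges by \eqref{fall}, and the flux vanishes at $r=0$ because there are no sources. Therefore
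\be\label{J}
\dot\E_0=-J\;,\qquad J=\Big[\sum a_A\dot s_A(\dot s_A+b)+b\dot p\Big]_{r_h}\;.
\ee

\subsection{Transverse modes}

On the horizon $\Pi_A=-a_A(\dot s_A+b)$. Eliminating $\dot p$ with \eqref{eT}, we find
\be\label{JT}
J=\big[a_0(\dot s_0+b)^2+a_1(\dot s_1+b)^2+a_2\dot s_2^2\big]_{r_h}\ge0\;.
\ee
In this sector \eqref{dec} makes every term of $\E_0$ non-negative, so we simply take $\E=\E_0$ as the energy.

\subsection{Longitudinal modes}

Here the horizon is displaced by the perturbation, and $J$ has no definite sign. Set $\lambda=w_0r_h$. On the horizon, \eqref{recon}, \eqref{Gamma} and \eqref{e4} give
\be
b=-\dot m-\lambda m\;,\qquad \dot Y=2\sum a_A\dot\psi_A+\A(\dot m-\lambda m)-w_0(M-rY)\;,
\ee
and
\be
J=\sum a_A(\dot\psi_A-\lambda m)^2+w_0(\dot m+\lambda m)(M-rY)\;.
\ee
We use the expression for $\dot Y$ to remove the term linear in $\dot\psi_A$. What remains is
\be
J=\sum a_A\dot\psi_A^2-\lambda m\dot Y+\lambda\A\,m\dot m+w_0\dot m(\Lambda m-rY)\;,
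\ee
and the last three terms form a total time derivative. The appropriate energy is thus
\be\label{EL}
\E=\E_0+\frac{k^2}4\big[(\Lambda+r\A)m^2-2rmY\big]_{r_h}\;,\qquad \dot\E=-\sum a_A\dot\psi_A^2\Big|_{r_h}\le0\;.
\ee

\subsection{Positivity of the longitudinal energy}\label{sec:pos}

Neither the horizon term in \eqref{EL} nor the term $\kappa_1s_1^2$ in $\U$ is manifestly positive. A single integration by parts deals with both. Define
\be
\tau=\frac{r^2Y}{k^2+w}\;,\qquad \tilde s_A=s_A-\tau\;,\qquad \Omega=\frac{k^2(k^2+w)\,\tau^2}{4r}\;.
\ee
Since $Y$ is bounded, $\Omega(0)=0$. From \eqref{e2} we have $r(r^2Y)'=2r^2p+2\sum\kappa_As_A$, and so
\be
r^2\Omega'=k^2\left[\tau\,r^2p+\tau\sum\kappa_As_A-\frac{k^2+w}4\,\tau^2-\frac{\tau^2}2\sum\kappa_A\right].
\ee
We also have
\be
r^2p-w_0\tau=-\sum w_A\tilde s_A\;,\qquad \U(\tilde s)=\U(s)-\tau\sum\kappa_As_A+\frac{\tau^2}2\sum\kappa_A\;.
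\ee
These three relations combine into
\be\label{W}
r^2p^2+\frac{k^2}{r^2}\,\U(s)=\Omega'+\frac{w_0}{r^2}\,\W\;,\qquad
\W=\frac1{w_0}\Big(\sum w_A\tilde s_A\Big)^2+2\,\U(\tilde s)+\frac{w\tau^2}2\;.
\ee
On the horizon, \eqref{Lambda} gives $\Lambda+r\A=(k^2+w)/r+2\pi T/r^2$. The boundary term $\Omega(r_h)$ therefore completes a square with the horizon term of \eqref{EL}:
\be\label{Epos}
\E=\int_0^{r_h}dr\left[\frac f2\sum a_As_A'^2+\frac{w_0}{r^2}\,\W\right]+\frac{k^2}4\left[\frac{k^2+w}{r}(\tau-m)^2+\frac{2\pi T}{r^2}\,m^2\right]_{r_h}.
\ee
Only the algebraic form $\W$ is left to examine, and we do so radius by radius.

\underline{Case 1: $c_L\ge c_T$.} Here $\kappa_1\ge0$, so every term of $\W$ is non-negative.

In the other cases $\kappa_1<0$, and \eqref{dec} forces $\VX>0$. We apply the Cauchy--Schwarz inequality to
\[
(w_0+w_1)\tilde s_1=\sum w_A\tilde s_A+w_0(\tilde s_1-\tilde s_0)-w_2\tilde s_2
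\]
and obtain
\be\label{CS}
\W\ge\left[\frac{(w_0+w_1)^2}{w_0+w_2+w_0^2/\VX}+\kappa_1\right]\tilde s_1^2+\frac{w\tau^2}2\;.
\ee

\underline{Case 2: $c_L<c_T$ and $q=0$.} With $\xi=w_0/w_1$, the bracket in \eqref{CS} has the sign of
\be
(1+\xi)^2-(c_T^2-c_L^2)\Big(\xi+\frac{\xi^2}{c_T^2}\Big)=\Big(1-\frac{c_L}{c_T}\,\xi\Big)^2+\xi\,\frac{c_T+c_L}{c_T}\,\big[2-c_T(c_T-c_L)\big]\;.
\ee
This is non-negative under condition (II). At $q=0$ condition (I) implies (II), because $c_T(c_T-c_L)\le c_T^2-c_L^2$ when $c_L<c_T$.

\underline{Case 3: $c_L<c_T$ and $q\ne0$.} The bracket can now be negative at small $k$, and we need the radial gradient energy. Under condition (I) this case arises only for $r\le r_0$, where $|\kappa_1|\le w_1$. Appendix~\ref{app:hardy} shows that then
\be\label{hardy}
\int_0^{r_0}dr\,fa_1s_1'^2\ge\frac14\int_0^{r_0}dr\,w_2\,a_1s_1^2\;.
\ee
It is therefore enough to prove that
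\be
\W_*\equiv\W+\frac{w_1w_2}{8w_0}\,s_1^2\ge0\;.
\ee
The form $\W_*$ is affine in $(\VX,\kappa_1)$, increases with $\VX$, and is non-negative at $(0,0)$. The allowed values are $-w_1\le\kappa_1<0$ and $\VX\ge-\kappa_1$. By convexity we only have to check the point $\VX=-\kappa_1=w_1$.

Since $\tilde s_1=s_1-\tau$ and $w\ge w_2$, a second use of Cauchy--Schwarz gives
\be
\frac{w\tau^2}2+\frac{w_1w_2}{8w_0}\,s_1^2\ge\frac{w_1w_2}{2w_1+8w_0}\,\tilde s_1^2\;.
\ee
Together with \eqref{CS}, this reduces the claim to
\be
\frac{(w_0+w_1)^2}{w_0^2+w_0w_1+w_1w_2}+\frac{w_2}{2w_1+8w_0}\ge1\;.
\ee
The inequality is homogeneous, so we set $w_2=1$ and clear the denominators:
\be
(1+8w_1)\,w_0^2-w_1(7-10w_1)\,w_0+w_1(1-2w_1+2w_1^2)\ge0\;.
\ee
For $w_1\ge1$ all three coefficients of this quadratic in $w_0$ are positive. For $w_1<1$ its discriminant is
\be
-w_1(4-25w_1+84w_1^2-36w_1^3)\le-w_1(4-25w_1+48w_1^2)<0\;,
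\ee
where the last step uses $25^2<4\cdot4\cdot48$. This completes the proof that $\E\ge0$ under either (I) or (II).

\subsection{Absence of growing modes}

Consider a quasinormal mode with $\omega\ne0$ and ${\rm Im}\,\omega\ge0$. Its energy obeys $\dot\E=2\,{\rm Im}\,\omega\;\E\ge0$. By \eqref{JT} and \eqref{EL}, the flux through the horizon must then vanish.

The horizon is a regular singular point of the radial equations. In both sectors their principal part is $fu''+(f'+2i\omega)u'$, with exponents $0$ and $i\omega/2\pi T$. The second exponent is nonzero and its real part is not positive. A smooth solution is therefore fixed by its values on the horizon.

In the longitudinal sector, zero flux means $\psi_A(r_h)=0$. Hence $\psi_A\equiv0$, and the mode vanishes by section~\ref{sec:master}.

In the transverse sector, zero flux means $\dot s_0=\dot s_1=-b$ and $s_2=0$ at $r_h$. Equation \eqref{eT} then gives $p(r_h)=0$. These are the horizon values of the pure gauge solution in which $s_0=s_1$ is independent of $r$, $b=-\dot s_0$ and $s_2=p=0$. The mode coincides with this solution, which vanishes because $s_0(0)=0$.

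We conclude that all modes with $\omega\ne0$ are damped, which is the first result of the introduction. The remaining value $k=0$ was treated in~\cite{AK,ABKP}.

\subsubsection*{Examples}

If both speeds lie between $0$ and $1$, condition (I) holds with $r_0=r_h$. For subluminal theories the known necessary conditions \eqref{dec} are thus sufficient.

Next let $V=\sum_jg_jX^{\alpha_j}Z^{\gamma_j}$ with $g_j>0$ and $N_j=\alpha_j+2\gamma_j>0$. Then $c_L^2-c_T^2$ is the mean of $N_j-1$ with weights $g_jN_jr^{2N_j}$. This mean exceeds $-1$ and does not decrease with $r$, so (I) holds. All such models that obey \eqref{dec} are stable at every charge and every $T>0$. They include the linear axion model, the solids $X^N$, the fluids $Z^{N/2}$ with $N\ge1$, and the pinned solids $X+gX^N$.

The result extends to dyonic branes. A duality rotation makes the background electric, with $q^2\to q^2+B^2$, and couples the two sectors only through the boundary conditions. The sum of $\dot s_2\Pi_2$ over the two sectors is $k^2$ times the Poynting flux. That flux is duality invariant and vanishes at $r=0$, so the proof applies to the sum of the two energies.

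\section{Instabilities at finite momentum}\label{sec:inst}

\subsection{A near-horizon criterion}

We now show that \eqref{dec} is not sufficient by itself. By appendix~\ref{app:modes}, a brane with $T>0$ has a growing quasinormal mode whenever $Q[\psi]<0$ for some smooth $\psi$ of compact support in $(0,r_h)$.

We start from an extremal brane and set $z=r_h-r$. Near the horizon $f=w(r_h)z^2+O(z^3)$ and $\Lambda=w_0/r_h+O(z)$. Take
\be
\psi_A=u_A\,z^{-1/2}\,g\big(\ell^{-1}\ln z\big)\;,
\ee
with constant $u_A$ and a bump function $g$ supported in $[-2,-1]$ and normalized by $\int g^2=1$. As $\ell\to\infty$, \eqref{Q} gives
\be\label{Qnh}
\frac{r_h^2}{\ell}\,Q\to\frac w4\sum w_Au_A^2+2\Big(\sum w_Au_A\Big)^2+4w_0\,\U(u)\;,
\ee
with all coefficients evaluated on the horizon. The first term is the Breitenlohner--Freedman contribution. As a check, for $V=0$ the other two terms give the $AdS_2$ masses squared $1+k^2/w\pm\sqrt{1+2k^2/w}$, the familiar Reissner--Nordstr\"om values~\cite{EJL}.

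Put $u_2=0$, $\xi=w_0/w_1$ and $\eta=w/(8w_1)$. The right side of \eqref{Qnh} is then $2w_1^2$ times
\be
\xi(\xi+c_T^2+\eta)\,u_0^2+2\xi(1-c_T^2)\,u_0u_1+(1+\eta+\xi c_L^2)\,u_1^2\;.
\ee
This form takes negative values exactly when
\be\label{window}
(\xi+c_T^2+\eta)(1+\eta+\xi c_L^2)<\xi\,(c_T^2-1)^2\;.
\ee
Dividing by $\xi$ and minimizing the left side, we see that \eqref{window} holds for a range of $k$ if
\be\label{crit}
c_T^2>1+\sqrt{1+\eta}+c_L\sqrt{c_T^2+\eta}\qquad\text{at }r=r_h\;.
\ee

Fix such a $k$ and a large $\ell$. We now raise the temperature slightly, by lowering $|q|$ or, for a neutral brane, $r_h$. The coefficients in \eqref{Q} change continuously on the support of $\psi$, so $Q$ stays negative. Hence \eqref{crit} implies growing modes at all sufficiently small $T>0$.

For $q=0$ we have $\eta=1/8$. If $c_L<c_T$, then $c_L\sqrt{c_T^2+1/8}<c_Lc_T+1/16$. Since $1+\sqrt{9/8}+1/16<17/8$, criterion \eqref{crit} holds whenever $c_T(c_T-c_L)\ge17/8$. The constant in (II) is thus within $1/8$ of the best possible one.

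\subsection{The dRGT model}

In the conventions of~\cite{ABKP} the model of~\cite{Vegh} has
\be
V=-\beta_1\sqrt{\tfrac12\big(X+\sqrt Z\big)}-\beta_2\sqrt Z\;,\qquad w_1=-\frac{\beta_1}{2r}-\beta_2\;,\qquad \VX=-\kappa_1=-\frac{\beta_1}{4r}\;.
\ee
Take $\beta_1<0$ and define $\gamma=-2\beta_2r_h/\beta_1$. Conditions \eqref{dec} hold for $\gamma<1$, and $\gamma=1$ is the wall of stability of~\cite{Vegh,AK}. The speeds are
\be
c_L=0\;,\qquad c_T^2=\frac1{2(1-\gamma r/r_h)}\;.
\ee
Our results divide the region inside the wall as follows.
\begin{itemize}
\item For $\gamma\le1/2$ the branes are stable at any charge, by (I).
\item For $\gamma\le3/4$ the neutral branes are stable, by (II).
\item For $\gamma>5-3\sqrt2\approx0.757$ at extremality, the near-extremal neutral branes are unstable, by \eqref{crit}.
\item With charge, \eqref{crit} reads $\VX(\VX-2w_1)>w_1w/8$. This holds as $w_1(r_h)\to0$ at fixed $\beta_1$, so an unstable strip adjoins the wall at low temperature.
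\end{itemize}

For a concrete case take $\beta_1=-5$, $\beta_2=2$ and $q=0$, so that $4\pi T=3/r_h-5+2r_h$ with $r_h<1$. The branes with $r_h\le15/16$, that is $T\ge3/(160\pi)$, are stable. At extremality $c_T^2=5/2$ and $\xi=k^2$, and \eqref{window} reduces to $k^2>21/8$. Each such momentum becomes unstable at low enough temperature.

The instability does not rely on $c_L$ being exactly zero. Adding $\epsilon(X-\sqrt Z)$ to $V$ leaves the background unchanged and raises $\VX$ by $\epsilon$. For small $\epsilon>0$ all the inequalities \eqref{dec} are then strict, and \eqref{crit} still holds.

\section{Conclusions}\label{sec:concl}

We have promoted the consistency conditions of~\cite{ABKP} to a stability statement for the fully coupled black brane. They suffice for all subluminal theories and for the polynomial models in common use. They can fail when the transverse phonon is sufficiently faster than both light and the longitudinal phonon. This possibility is realized in the dRGT model, where the longitudinal check proposed in~\cite{Davison} turns out to reduce the allowed parameter space.

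Our results concern linear modes in the standard quantization. They do not give decay rates or nonlinear stability. They are also compatible with the instabilities found in~\cite{hydro} for unstrained models, where the boundary condition on the scalars is different. A gap remains between our stability and instability criteria. It includes, for instance, charged branes in which a region with $c_L^2>c_T^2+1$ lies closer to the boundary than a region with $c_L<c_T$. The master action \eqref{master} applies in those cases too. It would be interesting to use it to locate the exact threshold, and to construct the modulated phases that may branch off there.

\appendix

\section{Linearized field equations}\label{app:eq}

For the metric \eqref{bondi} with $\beta=0$, define
\begin{gather}
P_i=-\frac{U_i'}{2r^2}\;,\qquad M=-\frac{\delta f}{r^3}-\frac{\pt_iU_i}{r^2}\;,\\
S_{ij}=\frac{fh_{ij}'-\dot h_{ij}-\pt_iU_j-\pt_jU_i+\delta_{ij}\pt_lU_l}{2r^2}\;.
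\end{gather}
With angular brackets denoting the traceless part, the linearized Einstein tensor is
\begin{align}
r^{-4}\delta G^v{}_i&=P_i'-\frac{\pt_jh_{ij}'}{2r^2}\;,\label{G1}\\
r^{-4}\delta G^v{}_v&=M'-\pt_iP_i-\frac{\pt_i\pt_jh_{ij}}{2r^2}\;,\label{G2}\\
r^{-4}\delta G^{\langle i}{}_{j\rangle}&=-S_{ij}'+\frac{\dot h_{ij}'}{2r^2}\;,\label{G3}\\
r^{-4}\delta G^r{}_i&=-\dot P_i+\pt_jS_{ij}+\frac12\pt_i\big(M+rM'-2r\,\pt_jP_j\big)\;,\label{G4}\\
r^{-4}\delta G^r{}_v&=-\dot M+f\pt_iP_i+\frac{f'\pt_iU_i-\pt_i\pt_i\delta f}{2r^2}\;.\label{G5}
\end{align}
The equation for the trace $G^i{}_i$ follows from the $r$ component of the Bianchi identity.

The scalars have the current and stress tensor
\be
J^\mu_i=\big(V_X\delta_{ij}+2ZV_Z\,\mathcal I^{-1}_{ij}\big)\pt^\mu\phi^j\;,\qquad T^\mu{}_\nu=J^\mu_i\pt_\nu\phi^i-V\delta^\mu_\nu\;.
\ee
Write $\theta=\pt_i\pi_i$ and $e_{ij}=\pt_i\pi_j+\pt_j\pi_i-\theta\delta_{ij}-h_{ij}$. To linear order $\mathcal I^{ij}=r^2[(1+\theta)\delta_{ij}+e_{ij}]$, and
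\begin{gather}
\delta T^v{}_i=J^v_i=-r^4a_1\pi_i'\;,\qquad \delta T^r{}_i=J^r_i=r^4a_1(f\pi_i'-\dot\pi_i-U_i)\;,\\
J^j_i=r^2\big[(w_1+\kappa_1\theta)\delta_{ij}+\VX e_{ij}+w_1(\theta\delta_{ij}-\pt_i\pi_j)\big]\;,\\
\delta T^v{}_v=-r^4a_1\theta\;,\qquad \delta T^{\langle i}{}_{j\rangle}=r^2\VX e_{ij}\;,\qquad \delta T^r{}_v=0\;.
\end{gather}
The last term of $J^j_i$ is divergence-free. Applying $\pt_x$ to $\pt_\mu(r^{-4}J^\mu_i)=0$ gives \eqref{e1} for $A=1$.

In the longitudinal sector $*F=q\,d(x+\tilde\pi)\wedge dy$. The Maxwell equations and stress tensor are then those of a second pair of scalars $(x+\tilde\pi,y)$ with potential $q^2Z/2$. The formulas above apply with $w_1,\kappa_1\to q^2r^2$ and $\VX\to0$.

In the transverse sector the photon obeys
\be
(fA_y'-\dot A_y+qU_y)'-\dot A_y'=k^2A_y\;,
\ee
and contributes $\delta T^v{}_y=qr^4A_y'$ and $\delta T^r{}_y=-qr^4\dot A_y$. In both sectors the photon equation is \eqref{e1} for $A=2$.

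Finally, $p=\pt_xP_i$ and $\Pi_0=k^2S_{xi}$, with $i=x$ or $y$ according to the sector. The Einstein equations for \eqref{G1}, \eqref{G2}, \eqref{G3} and \eqref{G5} give respectively \eqref{e2}, \eqref{e3}, \eqref{e1} for $A=0$, and \eqref{e5}. The one for \eqref{G4} gives \eqref{eT} or, after using \eqref{e3}, \eqref{e4}.

\section{A Hardy inequality}\label{app:hardy}

Here we prove \eqref{hardy}, assuming $r_0>0$ and $|\kappa_1|\le w_1$ on $(0,r_0)$. The assumption implies $a_1'=2(\kappa_1-w_1)/r^3\le0$ and $N\le2$. By \eqref{fall}, $s_1=O(r)$ and $a_1s_1\to0$ at the boundary.

Since $T>0$ and $w\ge q^2r^2$, integrating $(f'/r^2)'=2w/r^2$ from the horizon gives $-f'\ge2q^2r^2(r_h-r)$. In terms of $u=r/r_h$, one more integration gives
\be
f\ge\frac{q^2r_h^4}6\,f_0\;,\qquad f_0=(1-u)^2(1+2u+3u^2)\;.
\ee
Consider the non-negative function
\be
\varphi=\frac{1+u+u^2-3u^3}{d}\;,\qquad d=u(1+2u-u^2)\le2u\;.
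\ee
Its numerator equals $(1-u)(1+2u+3u^2)$, and direct differentiation shows that
\be
-\pt_u\varphi-\frac{\varphi^2}{f_0}=\frac{u(2-u)(1-u)^2+6u^4}{d^2}\ge\frac32\,u^2\;.
\ee

Now multiply the elementary inequality
\[
f_0(\pt_us_1)^2\ge\varphi\,\pt_u(s_1^2)-\frac{\varphi^2s_1^2}{f_0}
\]
by $a_1$ and integrate by parts on $(0,r_0/r_h)$. The boundary term $a_1\varphi s_1^2$ vanishes at $u=0$ and is non-negative at the upper end. The term $-\varphi s_1^2\,\pt_ua_1$ is also non-negative. Dropping these terms leaves
\be
\int du\,f_0\,a_1(\pt_us_1)^2\ge\frac32\int du\,u^2a_1s_1^2\;.
\ee
Multiplying by $q^2r_h^3/6$ gives \eqref{hardy}.

\section{Existence of growing modes}\label{app:modes}

Let $T>0$, and let $n=2$ or $3$ be the number of master fields. We write the equations that follow from \eqref{master} as $H\psi=\omega^2\psi$. The real operator $H$ acts in the Hilbert space with norm $\int dr\sum a_A|\psi_A|^2/f$, and $\langle\psi,H\psi\rangle=Q[\psi]$ for compactly supported $\psi$. We first show that the source-free conditions make $H$ self-adjoint.

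\subsubsection*{Boundary}

At fixed $\omega$, a source-free solution of \eqref{e1}, \eqref{e2} and \eqref{e3} is specified by $n+2$ boundary values. The constraints \eqref{e4} and \eqref{e5} need only be imposed at $r=0$, where they fix $\Pi_0(0)$ and $p(0)$. By section~\ref{sec:master} we obtain an $n$-dimensional space $\mathcal S_\omega$ of master solutions, with a basis analytic in $\omega$.

Near the boundary $\Lambda\to\infty$, and $ra_A/\Lambda$ is bounded because $\Lambda\ge\int_r^{2r}a_A$. So $m\to0$, and $\Gamma_A$ is bounded by \eqref{Gamma}. For each $A$, either $\psi_A\to0$, or else $\Gamma_A\to0$ with $\psi_A$ bounded. The Wronskian
\be
W(\psi,\chi)=\sum\big(\psi_A\Gamma_A[\chi]-\chi_A\Gamma_A[\psi]\big)
\ee
therefore vanishes at $r=0$ for any two source-free solutions or their conjugates, at any frequencies. These solutions are normalizable near $r=0$, since $\A/\Lambda^2=(1/\Lambda)'$ is integrable.

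At fixed $\omega$ the Wronskian is a symplectic form on the $2n$-dimensional space of solutions. Hence a solution whose Wronskian with all of $\mathcal S_\omega$ vanishes lies itself in $\mathcal S_\omega$.

\subsubsection*{Horizon}

In the tortoise coordinate $r_*$, the operator $H$ tends exponentially fast to $-\pt_{r_*}^2$. For ${\rm Im}\,\omega>0$ the solutions that are normalizable at the horizon are therefore the $n$ ingoing ones.

\subsubsection*{Spectrum}

Define $H$ on smooth functions that vanish near the horizon and agree near $r=0$ with a finite sum of source-free solutions. It is symmetric on this domain. A normalizable eigenfunction of its adjoint has vanishing Wronskian with $\mathcal S_\omega$, so it is source-free. It is also ingoing, and Green's identity then forces $\omega^2$ to be real. Thus $H$ is essentially self-adjoint.

If $Q[\psi]<0$ for some test function, the spectrum of $H$ meets the negative axis. The Green's function is built from the source-free and the ingoing solutions, and is meromorphic for ${\rm Im}\,\omega>0$. The negative spectrum therefore consists of eigenvalues. An eigenfunction has $\omega=i|\omega|$, is ingoing, and comes from a source-free solution of the original equations. By \eqref{recon} all the fields of that solution are smooth on the future horizon, so it is a growing quasinormal mode.

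\end{document}
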